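\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Cs}{\mathcal{C}}

\title{Curvature and the Approximation of Submodular Functions by Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely a monotone submodular function on $n$ elements can be approximated on all sets by a gross substitutes valuation, and in particular by an assignment (OXS) valuation. For gross substitutes the best published ratio is $\tilde O(\sqrt n)$, the same as for arbitrary subadditive functions. We improve it to $O(n^{1/3}\log^3 n)$, using only assignment valuations. For assignment valuations this is optimal up to logarithmic factors, and we give matching upper and lower bounds for every value of the curvature. For coverage functions the exponent drops to $1/4$. The curvature-dependent upper bounds preserve the modular part of a function and approximate only its curved part. At curvature one, we separate independent sets from spans at every scale. The exact ratio for the full class of gross substitutes remains open.
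\end{abstract}

\section{Introduction}

Diminishing returns are a basic modeling assumption in economics, combinatorial optimization and machine learning. For a function $f:2^V\to\mathbb R$ on a ground set $V$ of $n$ elements, write $f(T\mid S)=f(S\cup T)-f(S)$. The function is \emph{submodular} if $f(j\mid S)\ge f(j\mid T)$ whenever $S\subseteq T$ and $j\notin T$. It is \emph{monotone} if all these gains are nonnegative.

Lehmann, Lehmann and Nisan~\cite{lln} placed monotone submodular functions in the middle of a hierarchy,
\[
\text{OXS}\ \subset\ \text{gross substitutes}\ \subset\ \text{submodular}\ \subset\ \text{XOS}\ \subset\ \text{subadditive}.
\]
The two smallest classes are much easier to work with than the rest. Gross substitutes guarantee market-clearing prices~\cite{kc}, and with OXS valuations, allocating goods is a bipartite matching problem. One would therefore like to know what is lost by replacing a function with one from a smaller class.

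At the top of the hierarchy the answer is known. XOS functions approximate subadditive functions within $\Theta(\log n)$~\cite{br,dob}, and submodular functions approximate XOS functions within $\tilde\Theta(\sqrt n)$~\cite{bdfknr,ghim}. At the bottom, the published upper bound does not use submodularity at all. Dobzinski, Feige, Feldman and Paes Leme~\cite{dffp} approximate every subadditive function by gross substitutes within $\tilde O(\sqrt n)$, and we know of no better published bound for submodular functions, or even for coverage functions.

In this paper, we show that submodularity improves the ratio by a polynomial factor, and we determine the ratio for OXS valuations up to logarithmic factors. For the dependence on curvature we use an idea of Iyer, Jegelka and Bilmes~\cite{ijb}: split a function into a modular part and a curved part, keep the first exactly, and approximate only the second. Their split is governed by the total curvature and has no modular part when the curvature is one, as it is in the hardest instances here. For that case we use a separation of independent sets from spans that applies to every function. Their global split then extends our bounds to all curvatures.

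\section{Problem statements, definitions and background}

Throughout, $f$ is a \emph{polymatroid function}: it is monotone and submodular with $f(\emptyset)=0$. Elements with $f(j)=0$ can be deleted, so we assume there are none. We assume $n\ge2$, and $\log$ has base two. A function $g$ \emph{approximates $f$ within} $\alpha$ if $g(S)\le f(S)\le\alpha g(S)$ for all $S\subseteq V$. We use three classes of functions.
\begin{itemize}
\item An \emph{assignment (OXS) valuation} is given by a bipartite graph between $V$ and a set of \emph{slots}, with nonnegative edge weights. Its value on $S$ is the largest weight of a matching from elements of $S$ to slots.
\item A function $g$ satisfies \emph{gross substitutes} (GS) if, for all price vectors $p\le p'$ and every maximizer $S$ of $g(S)-p(S)$, some maximizer of $g(T)-p'(T)$ contains all $j\in S$ with $p_j=p'_j$. Assignment valuations and matroid rank functions are GS, and adding a modular function preserves GS (see~\cite{lln,pl}).
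\item A \emph{coverage function} has the form $u(S)=\sum_y w_y\,\mathbf 1[S\cap Y_y\ne\emptyset]$, for finitely many sets $Y_y\subseteq V$ and weights $w_y\ge0$.
\end{itemize}
We consider two problems.

\begin{problem}[Approximation by gross substitutes~\cite{dffp}]\label{p:gs}
Find the least $\alpha(n)$ such that every polymatroid function, or every coverage function, is approximated within $\alpha(n)$ by a GS valuation.
\end{problem}

\begin{problem}[Approximation by assignment valuations]\label{p:oxs}
Find the least $\alpha(n)$ such that every polymatroid function, or every GS valuation, is approximated within $\alpha(n)$ by an assignment valuation.
\end{problem}

Problem~\ref{p:gs} was posed in~\cite{dffp}, which proves a lower bound of $\Omega(\log n/\log\log n)$ for both versions. The $\tilde O(\sqrt n)$ upper bound there approximates $f$ by a concave function of a modular function~\cite{bdfknr,ghim}, and then approximates that function by a GS valuation. Better bounds are given for budget additive functions and for concave functions of Rado valuations. The same paper asks how well GS valuations can be approximated by other classes. Problem~\ref{p:oxs} is this question for the lowest step of the hierarchy. A lower bound of $\tilde\Omega(n^{1/3})$ for it follows by counting from the matroids of Balcan and Harvey~\cite{bh}.

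Both problems concern existence and restrict the form of the approximation. They differ in this from the problem studied in~\cite{ghim,ijb}, where any compact approximation is allowed but must be found with few value queries. The restriction matters because GS valuations are not closed under addition, so one cannot simply average several approximations.

\subsection{Curvature of a submodular function}

The \emph{curvature} of $f$ is $\kappa_f=1-\min_j f(j\mid V\setminus j)/f(j)$~\cite{cc}. Let $m_f(S)=\sum_{j\in S}f(j)$. For $\kappa\in(0,1]$ with $\kappa\ge\kappa_f$, the \emph{curve-normalized} function $f^\kappa$ of~\cite{ijb} is defined by
\begin{equation}\label{eq:split}
f=\kappa f^\kappa+(1-\kappa)m_f .
\end{equation}
It is a polymatroid function, since every gain of $j$ is at least $(1-\kappa)f(j)$. Our curvature-dependent bounds are stated in terms of
\[
\Phi_\kappa(\alpha)=\frac{\alpha}{1+(\alpha-1)(1-\kappa)} .
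\]

\subsection{The modular and the curved part at a fixed scale}

When $\kappa_f=1$, the modular term in~\eqref{eq:split} vanishes. The function may still dominate a modular function on many subsets. Call $I\subseteq V$ \emph{$\lambda$-independent} if
\[
f(T)\ge\lambda|T|\quad\text{for all }T\subseteq I,
\]
and \emph{independent} if this holds with $\lambda=1$. These sets form the modular part at scale $\lambda$. The curved part consists of sets on which the gains have collapsed. For $C\subseteq V$ and $\delta\in(0,1)$, let
\[
\spn_\delta(C)=\{j\in V: f(j\mid C)\le\delta\}.
\]

\begin{lemma}\label{lem:facts}
Let $\delta\in(0,1)$ and $C,S\subseteq V$.
\begin{enumerate}
\item[(i)] Every $T\subseteq\spn_\delta(C)$ satisfies $f(T)\le f(C)+\delta|T|$.
\item[(ii)] Every independent $I$ satisfies $|I\cap\spn_\delta(C)|\le f(C)/(1-\delta)$.
\item[(iii)] There is $D\subseteq S$ with $|D|\le f(D)/\delta$ and $S\subseteq\spn_\delta(D)$.
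\end{enumerate}
\end{lemma}
\begin{proof}
For (i), $f(T)\le f(C)+\sum_{j\in T}f(j\mid C)$. For (ii), apply (i) to $T=I\cap\spn_\delta(C)$ and use $f(T)\ge|T|$. For (iii), start from $D=\emptyset$ and add elements of $S$ with gain above $\delta$ for as long as one exists.
\end{proof}

Part (iii) is a standard greedy selection, used for instance in~\cite{fv}. It shows that all sets of small value lie inside a small number of spans. We will build a bipartite graph in which every independent set can be matched completely, while $\spn_\delta(C)$ has few neighbors. The number of neighbors must be bounded in terms of $f(C)$. A bound in terms of $f(\spn_\delta(C))$ would be too weak, since many small gains can add up to a large value.

\paragraph{Main results.}
Every polymatroid function of curvature at most $\kappa$ is approximated by an assignment valuation within $\Phi_\kappa(O(n^{1/3}\log^3n))$ (Corollary~\ref{cor:main}). A ratio below $\Phi_\kappa(\Omega(n^{1/3}/\log n))$ is impossible, even for GS valuations of that curvature (Theorem~\ref{thm:lower}). This settles both versions of Problem~\ref{p:oxs} up to logarithmic factors. For coverage functions we obtain $\Phi_\kappa(O(n^{1/4}\log^3n))$ (Corollary~\ref{cor:coverage}). These results improve both upper bounds in Problem~\ref{p:gs}, but they do not determine its answer. Table~\ref{tab} lists the bounds for unrestricted curvature.

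\begin{table}[h]
\centering
\small
\begin{tabular}{|l|l|l|l|}
\hline
Target & Approximated by & Upper bound & Lower bound\\ \hline
Submodular or GS & OXS & $O(n^{1/3}\log^3n)$ & $\Omega(n^{1/3}/\log n)$\\
Submodular & GS & $O(n^{1/3}\log^3n)$ & $\Omega(\log n/\log\log n)$ \cite{dffp}\\
Coverage & OXS or GS & $O(n^{1/4}\log^3n)$ & $\Omega(\log n/\log\log n)$ \cite{dffp}\\ \hline
\end{tabular}
\caption{Summary of the bounds. All upper bounds are proved here. The previous upper bound for approximation by GS was $\tilde O(\sqrt n)$.}
\label{tab}
\end{table}

\section{A transformation to assignment valuations}

We first reduce the approximation problem to finding one random set that tells independent sets from spans.

\begin{definition}\label{def:sep}
Let $f(j)\ge1$ for all $j$, and let $\alpha\ge8$. We call $f$ \emph{$\alpha$-separable} if there is $\delta\in[1/\alpha,1/8]$ such that, for every integer $k\ge1$, some random set $X\subseteq V$ satisfies
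\begin{enumerate}
\item[(a)] $\Pr[X\cap I\ne\emptyset]\ge1/8$ for every independent $I$ with $|I|=k$;
\item[(b)] $\Pr[X\cap\spn_\delta(C)\ne\emptyset]\le\alpha f(C)/k$ for every nonempty $C\subseteq V$.
\end{enumerate}
\end{definition}

Independent copies of $X$ will serve as slots. Because (b) controls entire spans, few copies suffice.

\begin{lemma}\label{lem:scale}
Let $f$ be $\alpha$-separable on at most $n$ elements. There is a bipartite graph between the elements and a set of slots in which
\begin{enumerate}
\item[(i)] every independent set can be matched completely, and
\item[(ii)] every set $S$ has at most $Af(S)$ neighbors, where $A=O(\alpha\log^2n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=\lceil\ln(2n)\rceil$, and fix a power of two $k\le n$. Draw $128k\Lambda$ independent copies of the random set in Definition~\ref{def:sep}. Create a slot for each copy, adjacent to the elements of that copy. We use the Chernoff bounds for a binomial variable $B$:
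\[
\Pr[B\le\E B/2]\le e^{-\E B/8},\qquad \Pr[B\ge x]\le2^{-x}\quad\text{for }x\ge6\,\E B .
\]

By (a), an independent set of size $k$ has at least $16k\Lambda$ neighbors in expectation. It has fewer than $2k$ with probability at most $e^{-2k\Lambda}\le(2n)^{-2k}$. There are at most $n^k$ such sets, so this happens for one of them with probability at most $1/4$.

Next consider a nonempty $C$ with $|C|\le f(C)/\delta$, so that $|C|\le\alpha f(C)$. By (b), its span has at most $128\Lambda\alpha f(C)$ neighbors in expectation. It has more than $768\Lambda\alpha f(C)$ with probability at most $2^{-768\Lambda|C|}$. The sum over all such $C$ is at most $\sum_{s\ge1}n^s2^{-768\Lambda s}<1/2$.

Fix an outcome in which neither failure occurs. By Lemma~\ref{lem:facts}(iii), every nonempty $S$ lies in the span of such a set $C\subseteq S$. Here $C$ is nonempty because $f(j)\ge1>\delta$ for all $j$. Hence $S$ has at most $768\Lambda\alpha f(S)$ neighbors.

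Now take the slots for all powers of two $k\le n$ together. Then (ii) holds with $A=768\Lambda\alpha(1+\log n)$. A nonempty subset $T$ of an independent set contains an independent set whose size is a power of two $k>|T|/2$. So $T$ has at least $2k>|T|$ neighbors, and Hall's theorem gives (i).
\end{proof}

We now combine the scales. Grouping values by powers of two is common in this area~\cite{bdfknr}.

\begin{theorem}\label{thm:transform}
Let $f$ be a polymatroid function. Suppose that for every $\lambda>0$ and every nonempty $U\subseteq\{j:f(j)\ge\lambda\}$, the restriction of $f/\lambda$ to $U$ is $\alpha$-separable. Then an assignment valuation approximates $f$ within $O(\alpha\log^3n)$.
\end{theorem}
\begin{proof}
For each $\lambda=2^i$, $i\in\mathbb Z$, let $V_\lambda=\{j:\lambda\le f(j)<4n\lambda\}$. Only finitely many of these sets are nonempty. For each of them, apply Lemma~\ref{lem:scale} to $f/\lambda$ on $V_\lambda$, and give all resulting edges weight $\lambda$. Use different slots for different $\lambda$. Let $G$ be the assignment valuation of the union of these graphs, and fix a nonempty set $S$.

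We first bound $G(S)$ from below. Order $S$ arbitrarily, and let $x_j$ be the gain of $j$ given its predecessors, so that $\sum_{j\in S}x_j=f(S)$. Discard the elements with $x_j<f(j)/(2n)$. Since $f(j)\le f(S)$, their gains sum to at most $f(S)/2$. Let $I_\lambda$ consist of the remaining elements with $\lambda\le x_j<2\lambda$. Such an element has $\lambda\le f(j)\le2nx_j<4n\lambda$, so $I_\lambda\subseteq V_\lambda$. By submodularity, every $T\subseteq I_\lambda$ satisfies
\[
f(T)\ge\sum_{j\in T}x_j\ge\lambda|T| .
\]
Thus $I_\lambda$ is $\lambda$-independent and can be matched to the slots of scale $\lambda$. The sets $I_\lambda$ are disjoint, so these matchings can be used together, and
\[
G(S)\ge\sum_\lambda\lambda|I_\lambda|\ge f(S)/4 .
\]

For the upper bound, consider any matching of $S$. It uses no slot of scale $\lambda>f(S)$, because then $S\cap V_\lambda=\emptyset$. Its edges of scale $\lambda\le f(S)/n$ weigh at most $f(S)$ in total. There are at most $1+\log n$ other scales. By Lemma~\ref{lem:scale}(ii), each contributes at most $\lambda\cdot Af(S)/\lambda$. Hence $G(S)\le A'f(S)$ with $A'=1+A(1+\log n)$, and $G/A'$ approximates $f$ within $4A'$.
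\end{proof}

The global split~\eqref{eq:split} also stays within the class of assignment valuations. The inequality in the next lemma is Theorem~3.1 of~\cite{ijb}; we include its short proof.

\begin{lemma}\label{lem:curv}
Let $\kappa\in(0,1]$ and $\kappa_f\le\kappa$. If an assignment valuation $\hat g$ approximates $f^\kappa$ within $\alpha$, then $g=\kappa\hat g+(1-\kappa)m_f$ is an assignment valuation that approximates $f$ within $\Phi_\kappa(\alpha)$.
\end{lemma}
\begin{proof}
Take the graph of $\kappa\hat g$. For each $j$, add $(1-\kappa)f(j)$ to every edge at $j$, and give $j$ a private slot with an edge of weight $(1-\kappa)f(j)$. The new graph represents $g$. Clearly $g\le f$. Using~\eqref{eq:split} and $m_f\ge f$,
\[
g\ \ge\ \frac{\kappa f^\kappa}{\alpha}+(1-\kappa)m_f
\ =\ \frac f\alpha+(1-\kappa)\Big(1-\frac1\alpha\Big)m_f
\ \ge\ \frac{f}{\Phi_\kappa(\alpha)} . \qedhere
\]
\end{proof}

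\section{Approximating submodular functions}

It remains to show that polymatroid functions are separable. Fix $\delta\le1/8$ and write $P_C=\spn_\delta(C)$. We would like to build $X$ from pieces of spans, which works well when different spans rarely meet. This can be arranged by discarding a few elements.

Let $\Cs$ be a family of sets. For $Z\subseteq V$ and $C\in\Cs$, define
\[
H_Z=V\setminus\spn_{1/2}(Z),\qquad
N_Z(C)=\{C'\in\Cs: P_C\cap P_{C'}\cap H_Z\ne\emptyset\}.
\]
The next lemma conditions on a random prefix of a random sequence. This device is familiar from correlation rounding~\cite{brs}, where the potential is entropy.

\begin{lemma}\label{lem:condition}
Let $\mu$ be a nonzero, nonnegative weight vector on $\Cs$, and let $\tau>0$. There is a random set $Z$ such that
\[
\E f(Z)\le\tau\sum_{C\in\Cs}\mu_Cf(C)
\qquad\text{and}\qquad
\E\,\mu(N_Z(C))\le\frac{4f(C)}\tau\quad\text{for all }C\in\Cs .
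\]
\end{lemma}
\begin{proof}
We first show that, for every $Z$,
\begin{equation}\label{eq:drop}
C'\in N_Z(C)\quad\Longrightarrow\quad f(C\mid Z)-f(C\mid Z\cup C')\ge1/4 .
\end{equation}
Take $j\in P_C\cap P_{C'}\cap H_Z$. Since $f(j\mid Z\cup C)\le\delta$,
\[
f(C\mid Z)\ \ge\ f(C\cup j\mid Z)-\delta\ =\ f(j\mid Z)+f(C\mid Z\cup j)-\delta .
\]
Since $f(j\mid Z\cup C')\le\delta$,
\[
f(C\mid Z\cup C')\ \le\ f(j\mid Z\cup C')+f(C\mid Z\cup C'\cup j)\ \le\ \delta+f(C\mid Z\cup j).
\]
The difference is at least $f(j\mid Z)-2\delta\ge1/4$, which proves~\eqref{eq:drop}.

Let $M=\mu(\Cs)$ and $L=\lceil\tau M\rceil$. Draw $C_1,\dots,C_L$ independently from the distribution $\mu/M$, and put $Z_\ell=C_1\cup\dots\cup C_\ell$. Let $Z=Z_\ell$ for an independent, uniformly random $\ell\in\{0,\dots,L-1\}$. As $\ell<\tau M$, subadditivity gives the bound on $\E f(Z)$.

Fix $C\in\Cs$. The sequence $f(C\mid Z_\ell)$ starts at $f(C)$, never increases and stays nonnegative. Given $Z_\ell$, the set $C_{\ell+1}$ lies in $N_{Z_\ell}(C)$ with probability $\mu(N_{Z_\ell}(C))/M$. By~\eqref{eq:drop},
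\[
\sum_{\ell=0}^{L-1}\frac{\E\,\mu(N_{Z_\ell}(C))}{4M}\le f(C).
\]
Hence $\E\,\mu(N_Z(C))\le4Mf(C)/L\le4f(C)/\tau$.
\end{proof}

Elements that lie in many spans will be reached through those spans. The other elements will be reached through a surrogate coverage function $u$. We leave $u$ unspecified for now, since different choices give our two exponents.

\begin{theorem}\label{thm:separate}
Let $f$ be a polymatroid function on at most $n$ elements with $f(j)\ge1$ for all $j$. Let $\alpha\ge16$, $\delta\in[1/\alpha,1/8]$ and $\theta>0$ satisfy $\alpha^3\ge2^{14}\theta n$. Suppose a coverage function $u$ satisfies
\begin{align}
u(T)&\ge|T| &&\text{for all independent }T,\label{eq:u1}\\
u(T)&\le f(C)+\theta|T| &&\text{for all }C\subseteq V\text{ and }T\subseteq P_C.\label{eq:u2}
\end{align}
Then $f$ is $\alpha$-separable.
\end{theorem}
\begin{proof}
Fix $k$. Condition (b) of Definition~\ref{def:sep} is automatic when $f(C)\ge k/\alpha$. Let $\Cs$ be the family of nonempty sets $C$ with $f(C)<k/\alpha$. If there is no independent set of size $k$, take $X=\emptyset$. Otherwise, if $\Cs$ is empty, take $X=V$. We assume from now on that neither case applies.

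\emph{Step 1: a zero-sum game.}
One player picks $X\subseteq V$. The other picks an independent set $I$ of size $k$ and a set $C\in\Cs$. The first player receives
\[
\mathbf 1[X\cap I\ne\emptyset]-\frac{k}{\alpha f(C)}\,\mathbf 1[X\cap P_C\ne\emptyset].
\]
A random $X$ with expected payoff at least $1/8$ against every pair $(I,C)$ satisfies both (a) and (b). By the minimax theorem, it suffices to obtain this payoff against each fixed mixed strategy of the second player.

Given such a strategy, let $\mu_C$ be the probability that it picks $C$, multiplied by $k/(\alpha f(C))$. Then
\begin{equation}\label{eq:mass}
\sum_{C\in\Cs}\mu_Cf(C)=k/\alpha .
\end{equation}
It suffices to construct a random set $X$ with
\begin{align}
\Pr[X\cap I\ne\emptyset]&\ge3/8\quad\text{for every independent $I$ of size $k$},\label{eq:gain}\\
\sum_{C\in\Cs}\mu_C\Pr[X\cap P_C\ne\emptyset]&\le1/4 .\label{eq:cost}
\end{align}

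\emph{Step 2: the construction.}
Define
\[
q_j=\sum_{C\in\Cs:\,j\in P_C}\mu_C,\qquad
q=\frac{2^{10}k}{\alpha^3},\qquad
R=\{j:q_j\le q\},\qquad
\rho=\frac4{kq}.
\]
We take $X=X_1\cup X_2$, with $X_1$ and $X_2$ drawn independently.

Write $u(S)=\sum_yw_y\mathbf 1[S\cap Y_y\ne\emptyset]$. Select each $y$ independently with probability $1-e^{-w_y/k}$, and let $X_1$ consist of the elements of $R$ that lie in a selected set $Y_y$. For every $S$,
\begin{equation}\label{eq:x1}
\Pr[X_1\cap S=\emptyset]=e^{-u(S\cap R)/k}.
\end{equation}

For $X_2$, first draw $Z$ from Lemma~\ref{lem:condition} with $\tau=\alpha/8$. By~\eqref{eq:mass},
\begin{equation}\label{eq:z}
\E f(Z)\le k/8,\qquad \E\,\mu(N_Z(C))\le32f(C)/\alpha\quad\text{for all }C\in\Cs .
\end{equation}
Given $Z$, and independently for each $C\in\Cs$, draw a Poisson number of independent \emph{blocks of type $C$}, with mean $\rho\mu_Cf(C)$. A block of type $C$ contains each $j\in(P_C\cap H_Z)\setminus R$ independently with probability
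\[
\frac{q}{2q_jf(C)}\ \le\ \frac1{2f(C)}\ \le\ \frac12 ,
\]
and it contains no other element. Let $X_2$ be the union of all blocks.

\emph{Step 3: independent sets are hit.}
We use $1-e^{-x}\ge x/2$ for $x\in[0,1]$. Fix an independent set $I$ of size $k$, condition on $Z$, and put $J=(I\cap H_Z)\setminus R$. The expected number of elements of $J$ in a block of type $C$ is
\[
\sigma_C=\sum_{j\in J\cap P_C}\frac q{2q_jf(C)}\ \le\ \frac{|I\cap P_C|}{2f(C)}\ \le\ 1,
\]
by Lemma~\ref{lem:facts}(ii). The block therefore meets $J$ with probability at least $1-e^{-\sigma_C}\ge\sigma_C/2$. So the number of blocks meeting $J$ is Poisson with mean at least
\[
\sum_{C\in\Cs}\rho\mu_Cf(C)\frac{\sigma_C}2
=\frac{\rho q}4\sum_{j\in J}\frac1{q_j}\sum_{C\in\Cs:\,j\in P_C}\mu_C
=\frac{|J|}k .
\]
Together with~\eqref{eq:u1} and~\eqref{eq:x1}, this gives
\[
\Pr[X\cap I\ne\emptyset\mid Z]\ \ge\ 1-e^{-(|I\cap R|+|J|)/k}\ \ge\ 1-e^{-|I\cap H_Z|/k}\ \ge\ \frac{|I\cap H_Z|}{2k}.
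\]
Lemma~\ref{lem:facts}(ii), applied with $1/2$ in place of $\delta$, shows that $|I\setminus H_Z|\le2f(Z)$. By~\eqref{eq:z}, $\E|I\cap H_Z|\ge3k/4$, and~\eqref{eq:gain} follows.

\emph{Step 4: spans are rarely hit.}
By~\eqref{eq:x1}, \eqref{eq:u2} and~\eqref{eq:mass},
\begin{align*}
\sum_C\mu_C\Pr[X_1\cap P_C\ne\emptyset]
&\le\frac1k\sum_C\mu_C\big(f(C)+\theta|P_C\cap R|\big)\\
&=\frac1\alpha+\frac\theta k\sum_{j\in R}q_j
\ \le\ \frac1\alpha+\frac{2^{10}\theta n}{\alpha^3}\ \le\ \frac18 .
\end{align*}
A block of type $C'$ can meet $P_C$ only if $C'\in N_Z(C)$, and this relation is symmetric in $C$ and $C'$. Therefore
\begin{align*}
\sum_C\mu_C\Pr[X_2\cap P_C\ne\emptyset]
&\le\E\sum_C\mu_C\sum_{C'\in N_Z(C)}\rho\mu_{C'}f(C')\\
&=\rho\sum_{C'}\mu_{C'}f(C')\,\E\,\mu(N_Z(C'))\\
&\le\frac{32\rho}\alpha\sum_{C'}\mu_{C'}f(C')^2
\ \le\ \frac{32\rho k^2}{\alpha^3}\ =\ \frac18 .
\end{align*}
The last line uses~\eqref{eq:z}, then $f(C')<k/\alpha$ and~\eqref{eq:mass}. Adding the two bounds gives~\eqref{eq:cost}.
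\end{proof}

The simplest surrogate is modular, and it gives our main upper bound.

\begin{corollary}\label{cor:main}
Every polymatroid function of curvature at most $\kappa\in[0,1]$ is approximated by an assignment valuation, and hence by a GS valuation, within $\Phi_\kappa(\alpha)$, where $\alpha=O(n^{1/3}\log^3n)$.
\end{corollary}
\begin{proof}
The coverage function $u(S)=|S|$ satisfies~\eqref{eq:u1} and~\eqref{eq:u2} with $\theta=1$. By Theorem~\ref{thm:separate} with $\delta=1/8$, every polymatroid function whose singleton values are at least one is $26n^{1/3}$-separable. Theorem~\ref{thm:transform} now gives the claim for $\kappa=1$. For $0<\kappa<1$, apply this case to $f^\kappa$ and use Lemma~\ref{lem:curv}. For $\kappa=0$ the function is modular, and so is itself an assignment valuation.
\end{proof}

For assignment valuations, Corollary~\ref{cor:main} can be improved by at most logarithmic factors. To show this we use the following result.

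\begin{theorem}[Balcan and Harvey~\cite{bh}]\label{thm:bh}
Let $K\ge8$ with $K=2^{o(n^{1/3})}$. There is a family $\mathcal A$ of $K$ subsets of $V$, each of size $n^{1/3}$, with the following property. For every $\mathcal B\subseteq\mathcal A$ there is a matroid whose rank function $r_{\mathcal B}$ equals $8\log K$ on the sets in $\mathcal B$ and $n^{1/3}$ on the sets in $\mathcal A\setminus\mathcal B$.
\end{theorem}

The counting argument below is the usual one for ruling out compact representations~\cite{bh,dffp}. We combine it with the method of~\cite{ijb} for lowering the curvature, which is to mix in a cardinality term.

\begin{theorem}\label{thm:lower}
Let $n$ be a sufficiently large cube, let $\beta=n^{1/3}/(40\log n)$, and let $\kappa\in[0,1]$. There is a GS valuation of curvature at most $\kappa$ that no assignment valuation approximates within a factor smaller than $\Phi_\kappa(\beta)$. For $\kappa=1$ it is a matroid rank function.
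\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:bh} with $K=n^5$, and let
\[
f_{\mathcal B}(S)=\kappa\,r_{\mathcal B}(S)+(1-\kappa)|S| .
\]
This function is GS. Its singleton values are at most $1$ and its gains are at least $1-\kappa$, so its curvature is at most $\kappa$. It equals $a=n^{1/3}$ on $\mathcal A\setminus\mathcal B$ and $b=40\kappa\log n+(1-\kappa)a$ on $\mathcal B$, and $a/b=\Phi_\kappa(\beta)$.

Suppose that each $f_{\mathcal B}$ is approximated within a factor smaller than $a/b$ by an assignment valuation $g_{\mathcal B}$. Then $\{S\in\mathcal A:g_{\mathcal B}(S)\le b\}=\mathcal B$. So assignment valuations define at least $2^{n^5}$ different families $\{S:g(S)\le b\}$. We show that they define fewer.

In the graph of an assignment valuation, each element needs only its $n$ heaviest edges. Indeed, if a matching uses another edge at $j$, then one of those $n$ edges leads to a free slot and can be used instead. Hence $n^2$ slots suffice, and $g$ is given by a weight vector in $\mathbb R^{n^3}$ on a fixed complete bipartite graph. That graph has at most $(n^2+1)^n$ matchings, and the family $\{S:g(S)\le b\}$ is determined by which of them weigh more than $b$. Halfspaces in $\mathbb R^d$ have VC dimension $d+1$. By Sauer's lemma~\cite{sauer}, the number of possibilities is at most
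\[
\big((n^2+1)^n+1\big)^{n^3+1}=2^{O(n^4\log n)},
\]
a contradiction.
\end{proof}

Since $\Phi_\kappa(c\beta)\le c\,\Phi_\kappa(\beta)$ for $c\ge1$, the two bounds differ by $O(\log^4n)$ for every $\kappa$. For fixed $\kappa<1$, both tend to $1/(1-\kappa)$ as $n$ grows.

\section{Coverage functions and matroids}

When $f$ is a coverage function, it can serve as its own surrogate. A smaller $\delta$ then makes spans cheaper to hit, at the price of more spans in the union bound of Lemma~\ref{lem:scale}. The two effects balance at $\delta=1/\alpha$.

\begin{corollary}\label{cor:coverage}
Every coverage function of curvature at most $\kappa\in[0,1]$ is approximated by an assignment valuation within $\Phi_\kappa(\alpha)$, where $\alpha=O(n^{1/4}\log^3n)$.
\end{corollary}
\begin{proof}
Consider a coverage function $f$ with singleton values at least one. Put $\alpha_0=16n^{1/4}$, $\delta=\theta=1/\alpha_0$ and $u=f$. Condition~\eqref{eq:u1} is the definition of independence, and~\eqref{eq:u2} is Lemma~\ref{lem:facts}(i). Moreover $\alpha_0^3\ge2^{14}\theta n$, so $f$ is $\alpha_0$-separable by Theorem~\ref{thm:separate}. Coverage functions are closed under scaling and restriction, so Theorem~\ref{thm:transform} gives the claim for $\kappa=1$.

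For $0<\kappa<1$, note that the terms of $f$ with $Y_y=\{j\}$ have total weight $f(j\mid V\setminus j)\ge(1-\kappa)f(j)$. The modular part in~\eqref{eq:split} can be subtracted from these terms, so $f^\kappa$ is again a coverage function. Lemma~\ref{lem:curv} now applies. The case $\kappa=0$ is trivial.
\end{proof}

Assignment valuations therefore approximate coverage functions polynomially better than they approximate matroid rank functions. For matroids only one scale is needed, and the result takes a purely combinatorial form.

\begin{corollary}
For every loopless matroid $M$ on $n$ elements there is a transversal matroid $N$ on the same elements with two properties. Every independent set of $M$ is independent in $N$, and every independent set of $N$ is a union of $O(n^{1/3}\log^2n)$ independent sets of $M$. The exponent $1/3$ is optimal.
\end{corollary}
\begin{proof}
The rank function $r_M$ is $26n^{1/3}$-separable, as in Corollary~\ref{cor:main}. Let $N$ be the transversal matroid of the graph in Lemma~\ref{lem:scale}. Part (i) of that lemma is the first property. By part (ii), every subset $T$ of an independent set of $N$ satisfies $|T|\le Ar_M(T)$, with $A=O(n^{1/3}\log^2n)$. By Edmonds' covering theorem~\cite{edmonds}, a set with this property is a union of $\lceil A\rceil$ independent sets of $M$.

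Conversely, if $N$ has both properties with $t$ sets, then $r_M\le r_N\le t\,r_M$. The assignment valuation $r_N/t$ then approximates $r_M$ within $t$. Theorem~\ref{thm:lower}, after deleting any loops, gives $t=\Omega(n^{1/3}/\log n)$ in the worst case.
\end{proof}

\section{Conclusion and Discussion}

We have shown that assignment valuations approximate monotone submodular functions, and gross substitutes valuations, within $\tilde\Theta(n^{1/3})$, and we have determined how this ratio depends on curvature. It follows that gross substitutes are polynomially closer to submodular functions than to XOS functions. For coverage functions the ratio is at most $\tilde O(n^{1/4})$.

The exact answer to Problem~\ref{p:gs} remains open. The proof of Theorem~\ref{thm:lower} applies to any class of valuations with descriptions of polynomial length. An exponent below $1/3$ for all submodular functions would therefore have to use GS valuations that have no such description. We also do not know whether $1/4$ is the right exponent for coverage functions. Finally, our construction uses the minimax theorem on a game of exponential size. For general $f$ it cannot be carried out with polynomially many value queries, because of the $\Omega(\sqrt n/\log n)$ lower bound in~\cite{ghim}. Whether it can be made efficient for explicitly given coverage functions is open.

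\end{document}
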